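# Finite vertex-primitive digraphs are at most 2-arc-transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Giudici and Xia that a finite vertex-primitive digraph other than a directed cycle is never 3-arc-transitive. No absolute bound on the degree of arc-transitivity was previously known. The conjecture had been reduced to almost simple groups, and we settle all the remaining socles: the unitary, orthogonal and sporadic groups.

## 1. Introduction

A *digraph* is a finite set with an irreflexive antisymmetric relation $\to$. An *$s$-arc* is a sequence $v_0\to v_1\to\dots\to v_s$. A digraph is *$(G,s)$-arc-transitive* if the group $G$ of automorphisms is transitive on its $s$-arcs.

Highly arc-transitive graphs are a main motivation for studying factorizations of finite groups; see for example Xia [X]. For graphs of valency at least 3, Weiss [We] proved that $s\le7$. For digraphs there is no bound [P], but the known examples with $s\geq 3$ are imprimitive, apart from directed cycles. The first nontrivial vertex-primitive examples with $s=2$ were found in [GLX1]. Giudici and Xia [GX, Question 1.1] asked whether $s$ is bounded in the vertex-primitive case. The expected answer, $s\le2$, is known as the Giudici–Xia conjecture.

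**Theorem 1.** *If a finite vertex-primitive $s$-arc-transitive digraph is not a directed cycle, then $s\le 2$.*

The bound is sharp by [GLX1].

**Previous results.** By [GX, Corollary 1.6], it suffices to prove the bound for primitive almost simple groups. This has been done for the following socles:

- alternating groups [PWY, C+];
- linear groups [GLX2] and symplectic groups [CGP2];
- exceptional groups of Lie type [CGP1, YC, CY].

The bound is also known for Cayley digraphs [Cay]. According to [CGP2], L. Chen's thesis treats three Aschbacher classes of unitary groups, and further work on unitary groups is announced there. Our new result covers every remaining simple group, and so gives Theorem 1.

**Theorem 2.** *Let $G$ be a primitive almost simple group whose socle is unitary, orthogonal or sporadic. Then there is no $(G,3)$-arc-transitive digraph on the set on which $G$ acts.*

The proof uses the classification of finite simple groups. It needs no new computer calculation, although some of the quoted results rely on computation. Theorem 2 does not depend on the recent preprints [YC, CY].

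The use of factorizations with isomorphic factors, and of prime divisors in wreath products, comes from [GX, GLX2, CGP2]. We combine it with the classification of full factorizations, a Lang–Steinberg argument for torus normalizers (§4.6), and a lemma forcing repeated chief factors in the vertex stabilizer (Lemma 3.6).

## 2. Set-up and quoted results

We write $n_r$ for the $r$-part of $n$, $v_r(n)$ for its exponent, $\pi(X)$ for the set of primes dividing $|X|$, and $X^\infty$ for the perfect residual. The subgroup $O^{r'}(X)$ is generated by the $r$-elements of $X$.

Suppose throughout that $G$, with socle $L$, and $\Gamma$ form a counterexample to Theorem 2. Then $\Gamma$ is connected, of valency $k\ge2$. By [GX, Corollary 2.11], $L$ is transitive on 2-arcs. Fix a 3-arc $v_{-1}\to v_0\to v_1\to v_2$ and $g\in L$ with $v_i^g=v_{i+1}$ for $i=-1,0,1$. Put
$$H=G_{v_0},\qquad A=G_{v_{-1}v_0},\qquad B=G_{v_0v_1}=A^g,\qquad C=A\cap B.$$
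Then $H$ is maximal in $G$, and 3-arc-transitivity gives
$$H=AB,\qquad B=CC^g,\qquad |H:A|=|H:B|=|B:C|=k,\qquad k^3\mid |H|. \tag{1}$$
If $K$ is subnormal in $H$, then $|K:K\cap B|$ divides $k$. Reversing all arcs interchanges the roles of $A$ and $B$; we refer to this as *symmetry*.

We use Zsigmondy's theorem and the following facts, in which $T$ is a nonabelian simple group.

**(Q1)** [YFX, Theorem 1.1] $|G:H|\ge 30758154560$.

**(Q2)** [GLX2, Corollary 3.4] $H$ is not almost simple.

**(Q3)** [LPS, Corollary 5 and Table 10.7] If $Y<T$ and $\pi(Y)=\pi(T)$, then $Y$ has a composition factor $S$ with $\pi(S)=\pi(T)$. If $T$ is classical, then $|Y|/|S|$ is a power of 2.

**(Q4)** [BP] Let $X$ be almost simple with socle $T$. Call a factorization $X=YZ$ *full* if $Y\cap T$ and $Z\cap T$ are proper subgroups of $T$ with the same prime divisors as $T$. If one exists, then $T$ appears in the following table, and we call $T$ *special*.

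| $T$ | $Y\cap T$ and $Z\cap T$ | critical primes |
|---|---|---|
| $\mathrm A_6$ | both $\mathrm A_5$ | $3$ |
| $\mathrm M_{12}$ | at least one is $\mathrm M_{11}$ | none |
| $\mathrm{Sp}_4(Q)$, $Q\ge4$ even | each in a subgroup $\mathrm{Sp}_2(Q^2).2$ | divisors of $Q^2-1$ |
| $\mathrm P\Omega_8^+(Q)$ | both $\Omega_7(Q)$ if $Q>2$; orders not divisible by $25$ if $Q=2$ | odd divisors of $Q^2+1$ |

For a critical prime $r$, both $|T:Y\cap T|_r$ and $|T:Z\cap T|_r$ are at least $|T|_r^{1/2}$.

**(Q5)** (Dickson) If $Y<T=\mathrm L_2(Q)$ and every odd prime in $\pi(T)$ divides $|Y|$, then either $Q=9$ and $Y=\mathrm A_5$, or $Q$ is a Mersenne prime and $|Y|$ is odd.

**(Q6)** The order formulae give $|\mathrm{Out}\,T|_r<|T|_r$ for all $r\in\pi(T)$. If $X=YZ$ is almost simple with socle $T$, then $|T|$ divides $|Y\cap T||Z\cap T||\mathrm{Out}\,T|$. Hence each $r\in\pi(T)$ divides $|Y\cap T|$ or $|Z\cap T|$.

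## 3. General lemmas

**Lemma 3.1.**

(a) *If $1\ne N\trianglelefteq H$, then $N^g$ is not a normal subgroup of $H$.*

(b) *No proper subgroup of $G$ contains both $B$ and an element mapping $v_0$ to $v_1$.*

(c) *$A$ and $B$ do not lie in $H$-conjugates of one proper subgroup of $H$.*

(d) *If $N\neq1$ is generated by all subgroups of $H$ of certain isomorphism types, then $N\not\le B$.*

(e) *$H$ has no nontrivial normal Sylow subgroup that is homocyclic of rank at most 2.*

*Proof.* (a) Otherwise $H=N_G(N^g)=H^g$, so $g\in H$.

(b) If $v_0^x=v_1$, then $H=B^{x^{-1}}B$ by 2-arc-transitivity, and $\langle H,x\rangle=G$.

(c) A group is not the product of two conjugate proper subgroups.

(d) Otherwise $N^{g^{-1}}\le A\le H$, so $N^{g^{-1}}=N$, contrary to (a).

(e) Let $P$ be such a subgroup. By (1), $|P:P\cap B|$ is less than the exponent of $P$. So $\Omega_1(P)\le B$, contrary to (d). ∎

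Call a nonabelian composition factor $T$ of $H$ *dominant* if it occurs once and is not a section of any other composition factor. Then $H$ has an almost simple quotient $X$ with socle $T$. A subgroup of $H$ has $T$ as a composition factor if and only if its image in $X$ contains $T$. We then say that it *covers* $T$. This depends only on the isomorphism type of the subgroup. Consider two conditions.

**(P)** $|H|_r<|T|_r^3$ for all $r\in\pi(T)$. If $T$ is the only nonabelian composition factor of $H$, one prime may be exempted.

**(P′)** Either $T$ is not special, or $|H|_r^2<|T|_r^3$ for some critical prime $r$.

**Lemma 3.2.** *Let $T$ be dominant.*

(a) *If (P) holds, then either $B$ covers $T$, or the images of $A$ and $B$ form a full factorization of $X$. If (P) and (P′) hold, then $B$ and $C$ cover $T$.*

(b) *Let $r,r'\in\pi(T)$. If $|H|_r<|T|_r^3$ and no proper subgroup of $T$ has order divisible by $rr'$, then $B$ and $C$ cover $T$.*

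(c) *If $T=\mathrm A_6$ and $|H|_5=5$, then $B$ covers $T$.*

*Proof.* Let $Y,Z$ be the images of $A,B$. If one contains $T$ then both do, so suppose that neither does. The indices $|T:Y\cap T|$ and $|T:Z\cap T|$ divide $k$. So every $r\in\pi(T)$ with $|H|_r<|T|_r^3$ divides both $|Y\cap T|$ and $|Z\cap T|$. In (b), this contradicts (Q6).

In (a), an exempted prime divides, say, $|Y\cap T|$ by (Q6). Then (Q3) gives a composition factor $S$ of $A$ with $\pi(S)=\pi(T)$. It is also a composition factor of $B$, and hence of $Z\cap T$. So the factorization is full. By (Q4) and (1), this is incompatible with (P′).

Once $B$ covers $T$, the same arguments apply to the images of $B=CC^g$. This proves (a) and (b).

In (c), $5\nmid k$, so the images of $A,B,C,C^g$ have order divisible by 5, and the kernel of $H\to X$ is a $5'$-group. One of $Y,Z$ has order divisible by 15. Hence both have socle $\mathrm A_5$, and these socles are distinct. So $C$, and therefore $C^g$, has solvable image. Solvable subgroups of $\mathrm S_5$ of order divisible by 5 are $3'$-groups, so these two images cannot factorize $Z$. ∎

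**Lemma 3.3.** *Suppose that $B$ covers a dominant factor $T$.*

(a) *$H$ has no component with simple quotient $T$.*

(b) *If $T$ is the only nonabelian composition factor of $H$, then $k$ is divisible by the order of some noncentral abelian chief factor of $H^\infty$.*

*Proof.* Such a component would lie in $B$ and be the only subgroup of $H$ of its isomorphism type, contrary to Lemma 3.1(d).

In (b), $H^\infty\not\le B$ by Lemma 3.1(d). A maximal subgroup of $H^\infty$ containing $B\cap H^\infty$ covers $T$, so it complements an abelian chief factor. This factor is noncentral because $H^\infty$ is perfect. ∎

**Lemma 3.4.** *Suppose that $H^\infty=K_1\times K_2$, where $K_1\cong K_2\cong T$ are normal in $H$ and $T$ is simple and not special. Then $|H|_r\ge|T|_r^3$ for some $r\in\pi(T)$.*

*Proof.* Otherwise $\pi(A\cap K_1)=\pi(B\cap K_1)=\pi(T)$. By (Q4) and symmetry, the image of $A$ in $\mathrm{Aut}\,K_1$ contains $K_1$. This image normalizes $A\cap K_1\ne1$, so $K_1\le A$. Now $K_1^g\le K_1\times K_2$ is normalized by $B\cap K_1\neq1$, so it is not diagonal. Thus it is $K_1$ or $K_2$, contrary to Lemma 3.1(a). ∎

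**Lemma 3.5.** *Let $E\trianglelefteq H$ be a product of $t\ge2$ components with the same classical simple quotient $T$. Suppose that the subgroup of $H$ normalizing each of them is solvable modulo $E$. Suppose also that:*

- *(W1) $|H|_r<|T|_r^{3t}$ for all $r\in\pi(T)$;*
- *(W2) $|H|_r^2<|T|_r^{3t}$ for some odd $r\in\pi(T)$, which is critical if $T$ is special.*

*Then neither $A$ nor $B$ is transitive on the $t$ components.*

*Proof.* Suppose that $A$ is transitive. Write $E/Z(E)=T_1\times\dots\times T_t$, and let $Y_i,Z_i$ be the projections of $A\cap E$ and $B\cap E$ to $T_i$.

The $Y_i$ are isomorphic and $|T:Y_1|^t$ divides $k$. So $\pi(Y_1)=\pi(T)$ by (W1). By (Q3), $Y_1$ has a composition factor $S$ with $\pi(S)=\pi(T)$ and $|Y_1|/|S|$ a power of 2, where possibly $S=T$. Let $\mu$ be the multiplicity of $S$ in $A\cap E$. For the prime $r$ of (W2),
$$|T|_r^{t-\mu}\le k_r<|T|_r^{t/2},$$
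so $\mu>t/2$. Every subgroup of $H/E$ has fewer than $t/2$ nonabelian composition factors, since each has order divisible by 4 and $(t!)_2<2^t$.

If $S=T$, then Scott's lemma and transitivity give $\mu\mid t$. So $\mu=t$ and $E\le A$. Then $E^g\cap E$ contains a component of $E^g$. Since $B$ permutes these transitively, $E^g=E$, a contradiction.

So $S\ne T$. As $B\cong A$, the group $B\cap E$ has a composition factor $S$, and so does some $Z_i$. Thus $Y_i$ and $Z_i$ are proper subgroups of $T_i$ with the same prime divisors as $T$.

We now obtain a factorization by a standard product-action argument (cf. [PS]). Put $H^*=AE\cap BE$, $A^*=A\cap H^*$ and $B^*=B\cap H^*$. Then $H^*=A^*B^*=A^*E=B^*E$. Let $N$ be the normalizer of $T_i$ in $H^*$. Let $X,Y,Z$ be the groups induced on $T_i$ by $N$, $N\cap A^*$ and $N\cap B^*$.

The group $H^*$ acts by right translation on the set $\Omega$ of maps $\varphi:H^*\to X/Y$ satisfying $\varphi(nh)=n\varphi(h)$ for $n\in N$. Here $E$ is transitive, since $X=YT_i$, and $A^*$ fixes the map $na\mapsto nY$. So $B^*$ is transitive. For any $Z$-orbit $\Delta$ on $X/Y$, the maps with $\varphi(B^*)\subseteq\Delta$ form a nonempty $B^*$-invariant set. Hence $\Delta=X/Y$, that is, $X=YZ$.

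Since $Y_i\trianglelefteq Y$ and $Z_i\trianglelefteq Z$, this factorization is full. By (Q4), $T$ is special and $k_r\ge|T:Y_i|_r^t\ge|T|_r^{t/2}$, contrary to (W2). ∎

If $H$ acts transitively on a $t$-set as $\mathrm A_t$ or $\mathrm S_t$, then $A$ or $B$ is transitive on it. Indeed, the stabilizer of a proper nonempty subset is not transitive on the $j$-subsets for any $0<j<t$. We use this without further comment.

**Lemma 3.6.** *Let $R=O_r(H)\ne1$, and let bars denote images in $\bar H=H/R$.*

(a) *Suppose that $\bar C=\bar H$. Let $\Lambda$ be the multiset of orders of the factors avoided by $B$ in an $H$-chief series of $R$. Then $\Lambda$ has at least two members, its product is $k$, and the multiset of orders of all factors in the series contains two disjoint copies of $\Lambda$. In particular, $R$ has at least four $H$-chief factors.*

(b) *Suppose that $\bar C$ and $\overline{C^g}$ contain a subgroup $N\ge\bar H'$ whose overgroups in $\bar H$ are pairwise non-isomorphic (as they are if $\bar H/N$ is cyclic). Then $\bar C=\bar H$.*

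*Proof.* (a) For $X\in\{H,A,B,C\}$ put $R_X=R\cap X$. Since $\bar X=\bar H$, we have $R_X=O_r(X)$. Let $c(X)$ be the multiset of orders of the $X$-chief factors in $R_X$. An irreducible $\mathbb F_rX$-module is centralized by $R_X$, so it remains irreducible under $C$. Hence $c(H)=c(B)+\Lambda$. Also $c(A)=c(B)$, because $A\cong B$.

We have $|R:R_A|=|R:R_B|=k$ and $|R:R_C|=k^2$, so $R=R_AR_B$. Take a $B$-invariant subnormal series from $R_B$ to $R$ with irreducible factors. By Jordan–Hölder, their orders form $\Lambda$. By Dedekind's law, intersecting with $R_A$ gives a series from $R_C$ to $R_A$ with $C$-isomorphic factors. Thus $c(A)=c(C)+\Lambda$, and
$$c(H)=c(C)+2\Lambda.$$
In particular $R_A\neq1$. If $\Lambda$ had one member, then $R_A$ and $R_B$ would be normal in $R$, and hence in $H=AR=BR$. As $R_A^g=R_B$, this contradicts Lemma 3.1(a).

(b) The images of $A,B,C,C^g$ are normal in $\bar H$, so they have trivial $O_r$. Therefore $\bar A\cong\bar B$ and $\bar C\cong\overline{C^g}$. By hypothesis these are equalities, and (1) gives the result. ∎

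## 4. Unitary and orthogonal groups

Let $L=\mathrm U_n(q)$ with $n\ge3$, or $L=\mathrm P\Omega^\epsilon_n(q)$ with $n\ge7$ and $q$ odd if $n$ is odd. The other orthogonal groups are linear, unitary or symplectic. Write $q=p^f$, and let $V$ be the natural module. Let $r_j$ denote a primitive prime divisor of $p^{fj}-1$, so that $r_j>fj$. By (Q1), $|L|>3\cdot10^{10}$ and $L\ne\mathrm P\Omega_8^+(3)$.

If $G$ does not involve triality, then by (Q2) $H$ lies in one of Aschbacher's classes $\mathcal C_1,\dots,\mathcal C_7$. We use the types and structures given in [KL, Chapter 4].

If $G$ involves triality, then by [K] (see also [BHR, Table 8.50]) $H\cap L$ is one of the following:

- parabolic or almost simple;
- of type $\mathrm{GL}_3^\epsilon(q)\times\mathrm{GL}_1^\epsilon(q)$, $\mathrm O_4^+(q)\wr\mathrm S_2$ or $\mathrm O_2^\epsilon(q)\wr\mathrm S_4$;
- $(\mathrm D_{2(q^2+1)/(2,q-1)})^2.2^2$ or $2^{3+6}{:}\mathrm L_3(2)$.

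### 4.1. Class $\mathcal C_1$ and parabolic subgroups

Suppose first that $G$ does not involve triality. Identify $v_i$ with an $m$-space $U_i$, where $m\le n/2$. No element of $G$ interchanges $U_0$ and $U_1$.

*Totally singular subspaces.* The spaces $U_0\cap U_{-1}^\perp$ and $U_0\cap U_1^\perp$ have equal dimension, and $H$ induces at least $\mathrm{SL}(U_0)$. By Lemma 3.1(c), $U_0\cap U_1^\perp$ is $0$ or $U_0$. Similarly $U_0\cap U_1=0$. So either $U_0$ and $U_1$ are opposite, or $U_0\oplus U_1$ is totally singular. In both cases an element of $L$ interchanges them, a contradiction.

*Nonsingular points of an orthogonal space.* By Witt's lemma an isometry interchanges $U_0$ and $U_1$. Multiplying by an isometry of a nondegenerate 2-space in $(U_0+U_1)^\perp$ puts it in $\Omega(V)$, a contradiction.

*Other nondegenerate subspaces with $m<n/2$.* Here $D=(U_0+U_1)^\perp\ne0$. By Witt's lemma, some isometry maps $U_0$ to $U_1$ and is the identity on $D$. Multiplying by an isometry of $U_0$, we may take its image to lie in $L$. Since $B$ stabilizes $D$, this contradicts Lemma 3.1(b).

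*Type $\mathrm O_m^-(q)\perp\mathrm O_m^+(q)$.* Take $U_0$ of minus type. If $(q,m)\neq(2,6)$, then $B$ has an element $x$ of order $r_m$, and $U_0=[V,x]=U_1$, which is absurd. If $(q,m)=(2,6)$, then $|H|$ divides $2^{14}\cdot3^6\cdot5^2\cdot7$. So Lemmas 3.2(a) and 3.3(a) give a contradiction with $T=\mathrm U_4(2)$.

*Parabolic subgroups with triality.* The arcs form one $L$-orbit. It corresponds to a shortest double coset representative $w\in W(D_4)$, which must be fixed by triality. So $w$ lies in the dihedral group $W(G_2)$, one of whose two Coxeter generators belongs to the Weyl group of the parabolic. By minimality, $w$ is an alternating word beginning and ending with the other generator. Hence $w=w^{-1}$, contrary to antisymmetry.

### 4.2. A single component

Here $K=H^\infty$ is quasisimple, with simple quotient $T$. This covers the types $\mathrm{GL}_{n/2}$ in $\mathcal C_2$, all nonsolvable members of $\mathcal C_3$ and $\mathcal C_5$ not of type $\mathrm O_4^+$, and the triality cases with $H\cap L$ almost simple or of type $\mathrm{GL}_3^\epsilon\times\mathrm{GL}_1^\epsilon$. By Lemma 3.3(a), it suffices to show that $B$ covers $T$.

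In the last type $|H|$ divides $12f(q-\epsilon)^2|\mathrm{SL}_3^\epsilon(q)|$, so (P) holds with the prime 3 exempted.

In the other types, the odd part of $|C_H(K)|$ is a prime or divides $|T|$. Indeed, in $\mathcal C_2$ and $\mathcal C_3$ it divides the relevant one of $q-1$, $q+1$, $q^b+1$, where $b$ is the degree of the field extension. In the remaining cases it is 1 or a prime. Since $|H|$ divides $|\mathrm{Aut}\,T||C_H(K)|$, (Q6) gives (P) with the prime 2 exempted.

As $|L|>3\cdot 10^{10}$, the group $T$ is special in only two situations.

If $T=\mathrm{Sp}_4(q)<\mathrm U_4(q)$, take $r\mid q^2-1$. Then $|H|_r\le|T|_rf_r<|T|_r^{3/2}$, so (P′) holds.

If $T=\mathrm P\Omega_8^+(p^e)$, let $r$ be a primitive prime divisor of $p^{4e}-1$. Then $|H|_r=|T|_r$, giving (P′), unless $H$ is a subfield subgroup with $|C_H(K)|=r$. In that case $|H|_r=r|T|_r$, and a full factorization would force $k_r=|T|_r^{1/2}=r$. Then $A$ and $B$ contain $C_H(K)$, and by (Q3) this group equals both $O_r(A)$ and $O_r(B)$. This contradicts Lemma 3.1(a).

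So $B$ covers $T$ in all cases, by Lemma 3.2(a).

### 4.3. Class $\mathcal C_4$

Write $V=V_1\otimes V_2$ with $b=\dim V_1\ge\dim V_2$, taking $V_1$ of minus type if the dimensions are equal. Let $K\le L$ be the image of $\mathrm{SU}(V_1)$, $\mathrm{Sp}(V_1)$ or $\Omega(V_1)$. We have:

$(*)$ *If $Y\le K$ is absolutely irreducible on $V_1$, then $Y^g\not\le K$.*

Otherwise $g$ would normalize the algebra $\mathrm{End}(V_1)\otimes1$, whose stabilizer in $G$ is $H$.

**Case 1: $b>\dim V_2$, excluding the types $\mathrm O_4^\pm\otimes\mathrm O_3$.** Here $K\cong T$ is a dominant component. The group $C_H(K)$ embeds in the projective similarity group of $V_2$. So its order divides $|T|$, or $2|T|$ if $V_1$ is orthogonal, in which case $|\mathrm{Out}\,T|_2<|T|_2/2$. Thus (P) holds.

The type $\mathrm{Sp}_4\otimes\mathrm{Sp}_2$ is not maximal for even $q$ [K]. So by Lemmas 3.2(a) and 3.3(a), $T=\mathrm P\Omega_8^+(q)$ with $q$ odd, and the factorization is full. The groups $Y=A\cap K$ and $Z=B\cap K$ are nontrivial, so both are $\Omega_7(q)$ by (Q4).

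The stabilizer of a nonsingular point of $V_1$ is not transitive on any $T$-orbit of nonsingular points. So $Y$ and $Z$ are not both reducible, and by symmetry $Y$ is absolutely irreducible on $V_1$. The simple normal subgroup $Y^g$ of $B$ is not $Z$, by $(*)$. So it centralizes $Z$, and hence $K$. Its composition factors on $V$ then have dimension at most $\dim V_2<8$, whereas those of $Y$ have dimension 8. This is a contradiction.

**Case 2: types $\mathrm O_b^-\otimes\mathrm O_b^+$ and $\mathrm O_4^-\otimes\mathrm O_3$.** Let $r=r_b$, which does not divide $|H:K|$. The groups $O^{r'}(A)$ and $O^{r'}(B)=O^{r'}(A)^g$ lie in $K$ and are irreducible on $V_1$. By $(*)$ they are not absolutely irreducible.

So the images of $A$ and $B$ in $\mathrm{Aut}\,K$ lie in field extension subgroups, of type $\mathrm O^-_{b/d}(q^d)$ with $d>1$, or $\mathrm{GU}_{b/2}(q)$ with $b/2$ odd. The prime $r_{b-2}$ (or $p$, if $b=4$) divides $|K|$ but does not divide the order of the intersection of $K$ with any such subgroup. This contradicts (Q6).

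**Case 3: type $\mathrm O_4^+\otimes\mathrm O_3$.** By maximality $q\geq5$. We have $E=H^\infty=K_1\times K_2\times K_3$, where $K=K_1\times K_2$ and $K_i\cong T=\mathrm L_2(q)$. Also $|H|$ divides $16f|T|^3$. Since $N_G(K_1)\not\le H$, the group $H$ interchanges $K_1$ and $K_2$. By symmetry we may assume that $A$ does.

Involutions of $K_3$ lift to elements of trace $\pm4$, and all other involutions of $E$ lift to elements of trace 0. So $K_3\le A$ would give $K_3^g=K_3$. Hence $K_3\not\le A$.

Let $Y$ be the projection of $A\cap E$ to $K_1$. As $|T:Y|^6$ divides $16f|T|^3$, we get $\pi(Y)=\pi(T)$. So $Y=T$, or $q=9$ and $Y=\mathrm A_5$.

Suppose that the projection of $A\cap E$ to $K$ is diagonal. Comparing 3-parts excludes $Y=\mathrm A_5<\mathrm L_2(9)$. So $|T|\cdot|K_3:K_3\cap A|$ divides $k$. Then $|K_3:K_3\cap A|^3$ divides $16f$, which forces $K_3\le A$, a contradiction.

So that projection is $Y\times Y$, and its nontrivial $A$-invariant normal subgroup $A\cap K$ equals $Y\times Y$. The two commuting factors of $(A\cap K)^g\le E$ are interchanged by $B$, so both project trivially to $K_3$. This contradicts $(*)$.

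### 4.4. Classes $\mathcal C_2$ and $\mathcal C_7$: one component per factor

Let $H$ have type $I\wr\mathrm S_t$, where the isometry group $I$, of dimension $m$, has a unique nonabelian composition factor $T$. We include the type $\mathrm O_{n/2}(q)^2$, with $t=2$.

By [KL, §§4.2, 4.7], $H$ induces a transitive $\mathrm A_t$ or $\mathrm S_t$ on its components, except possibly in two cases with $t=2$. These are the type $\mathrm O_{n/2}(q)^2$, and class $\mathcal C_7$ with $m\equiv2\pmod4$ and $m\geq6$. In these cases $T$ is not special. If both components are normal, then $|H|/|T|^2$ divides $2f(m,q+1)^2$ for unitary $T$, divides $(2,q-1)^2f$ for symplectic $T$, and divides $64f$ for orthogonal $T$. The order formulae then give $|H|_r<|T|_r^3$ for all $r\in\pi(T)$, contrary to Lemma 3.4.

It remains to verify (W1) and (W2). If $q$ is odd, then $|H|$ divides $|I|^t\,t!\,f$, the order $|I|$ divides $2|T|^2$, and $|T|_2\ge4f_2$. If $q$ is even, then $|H|$ divides $2|I|^t\,t!\,f$ and $|I|$ divides $|T|^2$. Since $f_r<|T|_r$ and $(t!)_r\le r^{(t-1)/(r-1)}$, (W1) follows.

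For (W2), choose an odd $r\in\pi(T)$ not dividing $|I|/|T|$, and critical if $T$ is special. If $I$ is not unitary, then $|I|/|T|$ is a power of 2, so this is possible. If $I$ is unitary, take $r=p$ for odd $q$, $r\mid q-1$ for even $q>2$, and $r=5$ for $q=2$. Then
$$|H|_r\le|T|_r^t\,(t!)_r\,f_r<|T|_r^{3t/2}.$$
So Lemma 3.5 gives a contradiction.

### 4.5. Type $\mathrm O_4^+$, and small solvable blocks

**Type $\mathrm O_4^+(Q)$ in $\mathcal C_3$ or $\mathcal C_5$.** There are two components, with quotient $T=\mathrm L_2(Q)$, and $|H|_r<|T|_r^3$ for odd $r\in\pi(T)$. By Lemma 3.1(d), some component does not lie in $B$, so (Q5) applies to its intersection with $B$.

If $Q=9$, then $L$ is $\mathrm P\Omega_8^+(3)$ or $\mathrm U_4(9)$. If $Q$ is a Mersenne prime, then $L=\mathrm U_4(Q)$ and $(Q+1)^3\le|H|_2\le16(Q+1)^2$, so $Q\le7$. All these cases violate (Q1).

Now let $H\in\mathcal C_2$ have type $I\wr\mathrm S_t$. The types with $I=\mathrm{GU}_2(2)$, $\mathrm O_2^+(2)$, $\mathrm O_2^+(3)$, $\mathrm O_3(3)$ or $\mathrm O_4^+(2)$ are never maximal [KL, BHR]. Types with $\dim I=1$ or $I=\mathrm O_2^\epsilon(q)$ are treated in §§4.6–4.7. This leaves $I=\mathrm O_4^+(q)$ with $q\geq3$, $\mathrm{GU}_2(3)$ and $\mathrm{GU}_3(2)$.

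In the absence of triality, identify $v_i$ with a decomposition $\mathcal D_i$ of $V$ into blocks of dimension $m$. By symmetry, assume that $B$ is transitive on $\mathcal D_0$. Let $\hat B$ be the full preimage of $B$ in the semilinear group.

$(**)$ *Let $Q$ be a linear group generated by elements of order greater than 2. Suppose that $[V,Q]$ is a block of $\mathcal D_0$ with no proper nonzero nondegenerate $Q$-submodule. Then $Q\not\le\hat B$.*

Indeed, a linear element $x\in\hat B$ of order greater than 2 with $\dim[V,x]\le m$ fixes every block of $\mathcal D_1$. So if $Q\le\hat B$, then $[V,Q]$ is the orthogonal sum of the spaces $[U,Q]$ with $U\in\mathcal D_1$. It is therefore a block of $\mathcal D_1$, and transitivity gives $\mathcal D_0=\mathcal D_1$.

For $I=\mathrm O_4^+(q)$ there are $2t$ factors $\mathrm{SL}_2(q)$, and $B$ has one or two orbits on them. If it has two, then $\hat B\cap I^t$ normalizes every factor. In that case, for any normal subgroup $N$ of $H$ inside the product of the factors,
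$$2^{t-1}\,|N:N\cap B|\ \text{ divides }\ k. \tag{2}$$

**The case $I=\mathrm O_4^+(q)$ with $q\ge4$.** Let $T=\mathrm L_2(q)$, and let $E$ be the product of the $2t$ components. The order of $H$ divides $(8|T|^2)^t\,t!\,f$, with an extra factor 3 if $G$ involves triality. So
$$|H|_r<|T|_r^{3t}\quad\text{for odd } r\in\pi(T), \tag{3}$$
and Lemma 3.5 applies to the $2t$ components. This excludes triality, where $H$ induces $\mathrm A_4$ or $\mathrm S_4$ on them. It also shows that $B$ has two orbits.

By (3) and (Q5), each projection of $B\cap E$ to a simple factor is $T$, or $\mathrm A_5$ with $q=9$, or of odd order with $q$ a Mersenne prime. In the last case (2) gives $k_2\ge2^{t-1}|T|_2^t$. This is impossible, because $|T|_2\geq8$ and $|H|_2\le2^{4t-1}|T|_2^{2t}$.

So by Scott's lemma, the image of $B\cap E$ in $T^{2t}$ is a product of diagonal copies of $T$ and, when $q=9$, of $\mathrm A_5$. By $(**)$, each copy of $T$ involves at least two factors. Hence $k_3\ge|T|_3^t$, contrary to (3).

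**The cases $I=\mathrm{GU}_2(3)$, $\mathrm{GU}_3(2)$, $\mathrm O_4^+(3)$.** In the last case $t\ge3$. Respectively, let
$$(r,c,j)=(3,3,t),\quad(2,8,t),\quad(3,3,2t).$$
The preimage of $H$ has a normal subgroup $N$ that is a central product of $j$ factors, isomorphic to $\mathrm Q_8$, $3^{1+2}$, $\mathrm Q_8$ respectively. By $(**)$, none of these factors lies in $\hat B$.

Let $P$ be a Sylow $r$-subgroup of $\hat B\cap I^t$. Since $|I|_r^t=c^j$ and $|H|_r<c^{3j/2}$, we have $|P|>c^{j/2}$. The group $P$ acts faithfully on the sum $N/Z(N)$ of the $j$ modules $Q/Z(Q)$, where $Q$ runs over the factors. It induces a group of order at most $c$ on each. So there are more than $j/2$ distinct kernels, and some kernel occurs only once.

Let $O$ be the $B$-orbit of the corresponding factor. By the Frattini argument, the kernel of each member of $O$ occurs only once. Also $P$ is irreducible on each of these modules, since otherwise $|P|\le c^{j/2}$. So their sum is an irreducible $\hat B$-module. It meets the image of $\hat B\cap N$ trivially, for otherwise $Q=[Q,P]\le\hat B$ for $Q\in O$.

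Using (2) when there are two orbits, we conclude that $k$ is divisible by $2^{2t}$, $3^{2t}$, $2^{3t-1}$ respectively. But respectively $|H|_2<2^{6t}$, $|H|_3<3^{6t}$ and $|H|_2\le2^{8t-1}$, contrary to (1).

### 4.6. Torus normalizers

Let $H$ have type $\mathrm{GU}_1(q)\wr\mathrm S_n$, in which case put $\epsilon=-1$, or type $\mathrm O_2^\epsilon(q)\wr\mathrm S_t$ with $t\ge4$. Triality is allowed.

Write $L=O^{p'}(\mathbf G^\sigma)$, where $\mathbf G$ is an adjoint simple algebraic group of rank $\ell$ with Weyl group $W$. Put $d=|\mathbf G^\sigma:L|$ and $e=q-\epsilon$. Then $G_{v_i}=N_G(\mathbf S_i)$, where $\mathbf S_i$ is a maximal torus on which $\sigma$ acts as $x\mapsto x^{\epsilon q}$. Put $M_i=G\cap\mathbf S_i$ and $M=M_0$, so that $e^\ell/d$ divides $|M|$.

*We claim that $M_0\cap M_1=1$.* Let $D=M_0\cap M_1$. Both tori lie in $C_{\mathbf G}(D)^\circ$, so $\mathbf S_1=\mathbf S_0^x$ for some $x$ centralizing $D$. Since $\sigma$ acts by the same power map on both tori, $\sigma(x)x^{-1}$ centralizes $\mathbf S_0$ and hence lies in it. By the Lang–Steinberg theorem we may take $x\in\mathbf G^\sigma$. As $\mathbf G^\sigma=\mathbf S_0^\sigma L$, we may even take $x\in L$. Then $N_G(D)$ contains $B$ and $x$, so $D=1$ by Lemma 3.1(b).

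Thus $M\cap B$ embeds $B$-equivariantly as an abelian subgroup of $N_{\mathbf G}(\mathbf S_1)/\mathbf S_1\cong W$. Put $u=|M\cap B|$. By (1),
$$|M|^2\,|H:BM|^3\ \text{ divides }\ u^3\,|H:M|. \tag{4}$$
Here $|H:M|$ divides $2f|W|$, or $6f|W|$ with triality. For a prime $r\mid e$, put $a=v_r(e)$. If $r$ is odd, then $v_r(f)\le a-1$.

**Unitary groups.** Here $W=\mathrm S_n$ and $d=(n,q+1)$, so (4) gives
$$2a(n-1)-2v_r(d)\le3\lfloor n/r\rfloor+v_r(n!)+v_r(2f).$$
For odd $r$ this forces $r=3$, $a=1$ and $n\in\{3,6\}$. If $r=2$ and $a\geq2$, then $f$ is odd and the right side is at most $5n/2$. This forces $a=2$ and $n=4$.

So $L$ is $\mathrm U_3(5)$, $\mathrm U_4(3)$, $\mathrm U_6(2)$ or $\mathrm U_6(5)$. The first three violate (Q1). In the last, $|M|\ge6^4$ and $u\le9$, and $6^8>9^3\cdot1440$ contradicts (4).

**Orthogonal groups.** Here $d\mid4$. For odd $r$, (4) would give $2at\le t+(t-1)/2+a$, which is false. So $e=2^a$, and $a\ge2$ by maximality. Moreover $f=1$, unless $(q,e)=(9,8)$.

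*Suppose that $t\ge5$.* Then $|H|/|\mathrm A_t|$ is a power of 2, so $A$ and $B$ cover $\mathrm A_t$ by Lemma 3.2(a). Thus $B$ induces at least $\mathrm A_t$ on both decompositions $\mathcal D_0,\mathcal D_1$ of $V$ into planes.

If $M\cap B$ were cyclic, then $u\le2^a$, and (4) would give $a(2t-3)\le2t+3+v_2(f)$, which is false. So $M\cap B$ contains a four-group. The elements represented by maps acting as $\pm1$ on each block have index 2 in the 2-torsion of $\mathbf S_0$. Hence $M\cap B$ contains a nontrivial such element. Taking commutators with $B$, we see that it contains every element acting as $-1$ on exactly two blocks of $\mathcal D_0$ and as $1$ on the others.

These elements lie in an abelian normal subgroup of $B$, so they fix every block of $\mathcal D_1$. Hence each block of $\mathcal D_1$ is the sum of its intersections with blocks of $\mathcal D_0$. As $\mathcal D_0\neq\mathcal D_1$, some block of $\mathcal D_1$ meets exactly two blocks of $\mathcal D_0$. By 2-transitivity every pair of blocks arises in this way. So $\binom t2\le t$, a contradiction.

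*Suppose that $t=4$.* Then $|H|_3\le9$, so $k$ is a power of 2, and $B\cap L$ has an element of order 3. Since $W/O_2(W)\cong\mathrm S_3$, the image of $M\cap B$ lies in $O_2(W)=2_+^{1+4}$. So $u\le8$. Now (4) gives
$$2^{8a-4}\,|H:BM|^3\le 2^7fu^3,$$
whence $a=2$, $u>1$ and $|H:BM|\le2$. By symmetry $|H:AM|\le2$. So $B$ induces at least $W'=O^2(W)\ge O_2(W)$ on both tori.

The image of $M\cap B$ is therefore a nontrivial normal subgroup of $O_2(W)$, and it contains $-1$. The preimage $z\in\mathbf S_0$ of $-1$ is centralized by $B$, and hence fixed by $W'$. As $W'$ is transitive on the roots, all roots take the same value on $z$. Some root is a sum of two roots, so this value is 1. Since $\mathbf G$ is adjoint, $z=1$, a contradiction.

### 4.7. The remaining local subgroups

*Types $\mathrm{GU}_1(q^n)$ and $(\mathrm D_{2(q^2+1)/(2,q-1)})^2.2^2$.* These contradict Lemma 3.1(e), with the primes $r_{2n}$ and $r_4$ respectively.

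*Type $\mathrm O_1(p)\wr\mathrm S_n$.* By Lemma 3.2(a), $B$ covers $\mathrm A_n$. By Lemma 3.3(b), $2^{n-2}$ divides $k$. But $|H|_2\le2^{2n-2}$ and $n\geq7$.

*Class $\mathcal C_6$ with $n=3$, and type $\mathrm{GU}_3(2)$ in $\mathrm U_3(2^b)$.* In the latter type $b\ge5$ by (Q1), and $b\nmid|H|$ by Lemma 3.1(e). So in both cases $3^2{:}\mathrm Q_8\le H\le3^2{:}\mathrm{GL}_2(3)$, and $k\mid6$. Then $A$ and $B$ are irreducible on $3^2$ and contain it. Thus $O_3(A)=O_3(B)=3^2$, contrary to Lemma 3.1(a).

*The rest of $\mathcal C_6$.* Here $n=r^m$, and $R=O_r(H)$ has at most two $H$-chief factors. The group $\bar H^\infty$ is $\mathrm{Sp}_{2m}(r)'$ or $\Omega^+_{2m}(2)$, and $\bar H/\bar H^\infty$ is cyclic of order dividing $\max(2,r-1)$. So (P) holds with $r$ exempted, and (P′) holds. Lemmas 3.2(a) and 3.6 give a contradiction.

*The group $2^{3+6}{:}\mathrm L_3(2)$.* Here $G/L\le\mathrm S_3$, so $|H|_3=9$ and $3\nmid k$. By Lemma 3.2(b) with $(r,r')=(7,2)$, the images of $C$ and $C^g$ in $H/O_2(H)$ contain $\mathrm L_3(2)\times3$, which has index at most 2. As $O_2(H)$ has at most three chief factors, this contradicts Lemma 3.6.

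This proves Theorem 2 for unitary and orthogonal groups.

## 5. Sporadic groups

We use the lists and structures of maximal subgroups, and the centralizer orders, in [At, W1, W2, DLP, DLPP]. We discard those $H$ excluded by (Q1) or (Q2). Then $L$ is one of
$$\mathrm{Ly},\quad\mathrm{Th},\quad\mathrm{Fi}_{23},\quad\mathrm{Co}_1,\quad\mathrm J_4,\quad\mathrm{Fi}_{24}',\quad\mathbb B,\quad\mathbb M.$$
Each entry below for $\mathrm{Fi}_{24}'$ also stands for its normalizer in $\mathrm{Fi}_{24}$.

### 5.1. Stabilizers with a component

With nine exceptions, the largest composition factor of $H$ is dominant, belongs to a component, and satisfies (P) and (P′). This contradicts Lemmas 3.2(a) and 3.3(a).

Five of the exceptions are excluded by Lemma 3.5:
$$(\mathrm D_{10}\times\mathrm A_5^2.2).2,\qquad \mathrm S_6^2.4,\qquad \mathrm A_6^3.(2\times\mathrm S_4),\qquad \mathrm S_5\wr\mathrm S_3,\qquad \mathrm L_2(11)^2{:}4.$$
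In (W2) take $r=3,3,3,5,11$ respectively.

Three more are excluded by Lemmas 3.2(b) and 3.3(a):

- $5^2{:}4\mathrm S_4\times\mathrm S_5$, with $(T,r,r')=(\mathrm A_5,3,5)$;
- $(\mathrm A_7\times\mathrm A_5^2{:}2^2){:}2$, with $(\mathrm A_7,7,5)$;
- $(7^2{:}(3\times2\mathrm A_4)\times\mathrm L_2(7)).2$, with $(\mathrm L_2(7),2,7)$.

The last is $(\mathrm L_2(11)\times\mathrm M_{12}){:}2$. Here (P) holds for $T=\mathrm M_{12}$, so we obtain a full factorization of $\mathrm M_{12}{:}2$. Then both $A$ and $B$ have a composition factor $\mathrm M_{11}$, so both images equal $\mathrm M_{11}$. Their product lies in $\mathrm M_{12}$, a contradiction.

### 5.2. Stabilizers with a normal Sylow subgroup

Lemma 3.1(e) excludes the Frobenius groups with kernel of prime order, and also $7^2{:}(3\times2\mathrm S_4)$, $7^2{:}(3\times2\mathrm A_4)$ and $11^2{:}(5\times2\mathrm A_5)$.

Next let $H$ be one of
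$$5^{1+2}{:}4\mathrm S_4,\qquad 11^{1+2}{:}(5\times2\mathrm S_4),\qquad 13^{1+2}{:}(3\times4\mathrm S_4),\qquad 7^{1+2}{:}(\mathrm S_3\times6).2,$$
and let $R=r^{1+2}$. By Lemma 3.1(d) and (1), both $A$ and $B$ meet $R$ in subgroups of order $r^2$. So their images in $H/R\le\mathrm{GL}_2(r)$ are diagonalizable.

In the first three cases this makes $\mathrm S_4$ a product of two cyclic groups, which is impossible. In the last case $|H/R|=72$, so $H/R$ is a product of two abelian subgroups of index at most 2. It is then nilpotent, which is false.

### 5.3. Large chief factors

Each group below has a unique nonabelian composition factor $T$. The brackets give the orders of the noncentral abelian chief factors of $H^\infty$.

| $L$ | $H$ |
|---|---|
| $\mathrm{Ly}$ | $3^{2+4}{:}2\mathrm A_5.\mathrm D_8\ [3^4]$ |
| $\mathrm{Th}$ | $3^5{:}2\mathrm S_6\ [3^4]$; $5^2{:}\mathrm{GL}_2(5)\ [5^2]$ |
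| $\mathrm{Co}_1$ | $3^{1+4}{:}\mathrm{Sp}_4(3){:}2\ [3^4]$; $5^{1+2}{:}\mathrm{GL}_2(5)\ [5^2]$; $5^3{:}(4\times\mathrm A_5).2\ [5^3]$; $5^2{:}2\mathrm A_5\ [5^2]$ |
| $\mathrm{Fi}_{24}'$ | $3^7.\Omega_7(3)\ [3^7]$; $3^{1+10}{:}\mathrm U_5(2){:}2\ [3^{10}]$; $2^{11}.\mathrm M_{24}\ [2^{11}]$; $2^{1+12}.3\mathrm U_4(3).2\ [2^{12}]$ |
| $\mathbb B$ | $2^{1+22}.\mathrm{Co}_2\ [2^{22}]$; $3^{1+8}.2^{1+6}.\mathrm U_4(2).2\ [3^8,2^6]$; $5^3.\mathrm L_3(5)\ [5^3]$; $5^{1+4}.2^{1+4}.\mathrm A_5.4\ [5^4,2^4]$ |
| $\mathbb M$ | $2^{1+24}.\mathrm{Co}_1\ [2^{24}]$; $3^{1+12}.2\mathrm{Suz}.2\ [3^{12}]$; $3^8.\mathrm P\Omega_8^-(3).2\ [3^8]$; $5^{1+6}{:}2\mathrm J_2{:}4\ [5^6]$; $5^4{:}(3\times2\mathrm L_2(25)){:}2\ [5^4]$; $7^{1+4}{:}(3\times2\mathrm S_7)\ [7^4]$; $7^2{:}\mathrm{SL}_2(7)\ [7^2]$; $13^2{:}4\mathrm L_2(13).2\ [13^2]$ |

In each case $B$ covers $T$ by Lemma 3.2. Use part (b) with $\{r,r'\}=\{3,5\}$ for $\mathrm A_5$, and part (c) for $\mathrm A_6$. Otherwise use part (a), exempting the prime $r$ with $O_r(H)\neq1$. No bracketed number has its cube dividing $|H|$, so Lemma 3.3(b) contradicts (1).

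### 5.4. Repeated chief factors

Next consider the following groups. Let $R=O_r(H)\neq1$ and $\bar H=H/R$.

| $L$ | $H$ |
|---|---|
| $\mathrm{Th}$ | $[3^9].\mathrm{GL}_2(3)$ (two classes) |
| $\mathrm J_4$ | $2^{3+12}.(\mathrm S_5\times\mathrm L_3(2))$ |
| $\mathrm{Fi}_{24}'$ | $2^{3+12}.(\mathrm L_3(2)\times\mathrm A_6)$; $2^{6+8}.(\mathrm S_3\times\mathrm A_8)$; $3^{2+4+8}.(\mathrm A_5\times2\mathrm A_4).2$; $[3^{13}].\mathrm{GL}_3(3)$ |
| $\mathbb B$ | $2^{9+16}.\mathrm{Sp}_8(2)$; $2^{2+10+20}.(\mathrm M_{22}{:}2\times\mathrm S_3)$; $[2^{30}].\mathrm L_5(2)$; $[2^{35}].(\mathrm S_5\times\mathrm L_3(2))$ |
| $\mathbb M$ | $2^{10+16}.\Omega_{10}^+(2)$; $2^{2+11+22}.(\mathrm M_{24}\times\mathrm S_3)$; $2^{5+10+20}.(\mathrm S_3\times\mathrm L_5(2))$; $2^{3+6+12+18}.(\mathrm L_3(2)\times3\mathrm S_6)$; $3^{2+5+10}.(\mathrm M_{11}\times\mathrm{GL}_2(3))$; $3^{3+2+6+6}.(\mathrm L_3(3)\times\mathrm{SD}_{16})$; $5^{3+3}.(2\times\mathrm L_3(5))$; $5^{2+2+4}.(\mathrm S_3\times\mathrm{GL}_2(5))$; $7^{2+1+2}.\mathrm{GL}_2(7)$ |

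For $G=\mathrm{Fi}_{24}$, the four groups $\bar H$ are $\mathrm L_3(2)\times\mathrm S_6$, $\mathrm S_3\times\mathrm A_8$ (with $R=2^{7+8}$), $\mathrm S_5\times\mathrm{GL}_2(3)$ and $\mathrm L_3(3)\times2^2$.

**Step 1: $\bar C$ and $\overline{C^g}$ contain $\bar H^\infty$.** Use Lemma 3.2(b) for $\mathrm A_5$ as before, and for a factor $\mathrm L_3(2)$ of a 2-local subgroup with the primes $(7,2)$. For $\mathrm A_6$, part (c) shows that $B$ covers it. Then $k$ is a power of 2, so $C$ covers it too. Part (a) handles the other factors. It follows that the $r'$-part of $k^2$ divides $|\bar H:\bar H^\infty|$.

**Step 2: $\bar C=\bar H$.** If $\bar H/\bar H^\infty$ is cyclic, apply Lemma 3.6(b). If $r=2$ and $\bar H$ has a direct factor $\mathrm S_3$, then $3\nmid k$, and Lemma 3.6(b) applies with $N=O^2(\bar H)$.

In the remaining cases $r$ is odd and $k$ is a $\{2,r\}$-number. A Sylow 2-subgroup $P$ of $\bar H/\bar H^\infty$ is $2^2$, $2\times4$, $\mathrm{SD}_{16}$ or $2\times\mathrm{SD}_{16}$. Take Sylow 2-subgroups of $X/X^\infty$ for $X=A,B,C,C^g$. By (1), $P$ is the product of two isomorphic subgroups of index $k_2$, and these are in turn products of two isomorphic subgroups of index $k_2$. So $k_2^3\le|P|$, and $k_2\le2$.

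Two distinct isomorphic maximal subgroups of such a $P$ are cyclic or $\mathrm{SD}_{16}$. Neither kind has two distinct isomorphic maximal subgroups. Hence $k_2=1$.

So each of the four images is either $\bar H$ or a member of a single conjugacy class of subgroups of index 3, which have trivial $O_3$. As in Lemma 3.6(b), we get $\bar A\cong\bar B$ and $\bar C\cong\overline{C^g}$. Conjugate proper subgroups cannot factorize a group, so $\bar C=\bar H$.

**Step 3: apply Lemma 3.6(a).** When $R$ is written as $r^{a+b+\cdots}$, the exponents are the dimensions of its chief factors, except that $9=1+8$ in $2^{9+16}$ and $7=1+6$ in $2^{7+8}$. None of these lists contains two disjoint pairs of equal numbers, a contradiction. Four shapes remain.

*The case $[3^{13}]$.* The centralizer in $G$ of an element of order 13 has 3-part 9. The nontrivial irreducible $\mathbb F_3$-modules for this element have dimension 3, so its centralizer in $R$ has order exactly 3. Thus at most one chief factor has order less than 27. Hence $k\ge3^6$, whereas $|H|_3=3^{16}$.

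*The case $[2^{30}]$.* Elements of order 31 in $\mathbb B$ are self-centralizing, so each chief factor has order $2^5$ or $2^{10}$. Since $k\le2^{13}$, we get $\Lambda=\{2^5,2^5\}$. So there are at least four factors of order $2^5$. An element $x$ of order 7 fixes a 2-space in each, and its centralizer in $\mathrm L_5(2)$ has even order. This contradicts $|C_{\mathbb B}(x)|_2=2^8$.

*The case $[2^{35}]$.* Restrict the chief factors to a cyclic subgroup of order 35. Let $n_1,n_3,n_4,n_{12}$ count the irreducible constituents of dimensions $1,3,4,12$. The centralizers in $\mathbb B$ of elements of orders 5 and 7 have 2-parts at most $2^{10}$ and $2^8$ respectively. Therefore
$$n_1+3n_3\le7,\qquad n_1+4n_4\le5,\qquad n_1+3n_3+4n_4+12n_{12}=35.$$
This gives $(n_1,n_3,n_4,n_{12})=(1,2,1,2)$. So only the orders $2^3$ and $2^{12}$ can be repeated, and each occurs at most twice. Hence $k\ge2^{15}$, whereas $|H|_2=2^{41}$.

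*The case $[3^9]$.* Let $z\in C$ be an involution mapping to the centre of $\mathrm{GL}_2(3)$. The chief factors in $R$ have order 3, 9 or 27. The element $z$ inverts those of order 9 and centralizes the others. A Sylow 3-subgroup of $C_{\mathrm{Th}}(z)=2^{1+8}.\mathrm A_9$ is $3\wr3$, so $|C_R(z)|\le27$. As $k\le27$, this forces $\Lambda=\{3,9\}$. Since $|C_R(z)|$ is an odd power of 3, it equals 27.

Now $C_A(z)$ and $C_B(z)$ have index 3 in $C_H(z)$, and their intersection $C_C(z)$ has index 9. So they factorize $C_H(z)$. Choose a Sylow 3-subgroup $S\cong3\wr3$ of $C_H(z)$ with $S=(S\cap A)(S\cap B)$. Since $S$ is 2-generated, $S\cap C=\Phi(S)\le R$. But $S\cap C$ is a Sylow 3-subgroup of $C_C(z)$, which maps onto $\mathrm{GL}_2(3)$. This is a contradiction.

### 5.5. The last two cases

The remaining groups are
$$3^{3+4}{:}2(\mathrm S_4\times\mathrm S_4)<\mathrm{Co}_1\qquad\text{and}\qquad 3^{2+3+6}.(\mathrm S_4\times\mathrm{GL}_2(3))<\mathbb B.$$
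Let $R=O_3(H)$. In the first case $\bar H=\mathrm{GL}_2(3)\circ\mathrm{GL}_2(3)$ acts on $R/\Phi(R)$ as the tensor product $U_1\otimes U_2$ of the natural modules. In both cases $|H|_2=2^7$, so $k_2\le4$. The group $E=O_2(\bar H)$ has order 32, and $\bar H/E\cong\mathrm S_3\times\mathrm S_3$.

Put $Y=\bar A$ and $Z=\bar B$, so that $Y/O_3(Y)\cong Z/O_3(Z)$. The following statements hold for $Y$, and equally for $Z$.

**(i)** *A Sylow 2-subgroup of $Y$ is not $2\times\mathrm{SD}_{16}$.* Otherwise $k_2=4$, and by (1) this group is a product of two isomorphic subgroups of order 8. Every group of order 8 is generated by elements of a single order. In $2\times\mathrm{SD}_{16}$, the elements of any one order generate a proper subgroup.

**(ii)** *3 divides $|Y|$.* Otherwise $Z$ normalizes a Sylow 3-subgroup of $\bar H$, which gives $|Z|_2\le8$.

**(iii)** *If $|E:Y\cap E|\le2$, then $[E,y]\le Y$ for every $y\in Y$ of order 3. Otherwise $Y\cap E$ is the quaternion subgroup of a factor $\mathrm{GL}_2(3)$ or, in $\mathbb B$, the subgroup $Z(E)=2^3$.* The first assertion is coprime action. In the second, $|Y\cap E|=8$ and $YE$ contains a Sylow 2-subgroup of $\bar H$. By (ii), $Y$ then has an element $y$ of order 3 lying in one of the two factors. So $Y\cap E$ equals $C_E(y)$ or contains $[E,y]$, which gives the claim.

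**The case $\mathrm{Co}_1$.** By (iii), $Y$ contains a quaternion factor, say the one acting on $U_1$. If $Y$ were reducible on $U_1\otimes U_2$, it would fix a line of $U_2$. It would then lie in $\mathrm{GL}_2(3)\times\mathrm S_3$, contrary to (i). So $Y$ and $Z$ are irreducible. Since $3^{12}\nmid|H|$, we get $R=O_3(A)=O_3(B)$, contrary to Lemma 3.1(a).

**The case $\mathbb B$.** Let subscripts 1 and 2 denote projections to $\mathrm S_4$ and $\mathrm{GL}_2(3)$. We have $Y_2\ge\mathrm{SL}_2(3)$ if and only if $\mathrm{SL}_2(3)$ is a section of $Y/O_3(Y)$. So this holds for both of $Y_2,Z_2$ or for neither.

Suppose that it holds for neither. One of them, say $Z_2$, has order divisible by 3, and so fixes a line of $\mathbb F_3^2$. The Sylow 2-subgroups of $Z$ and $Y$ are then $\mathrm D_8\times2^2$, which is generated by involutions. So $Y_2$ is monomial or fixes a line. It is therefore intransitive on lines, contrary to $Y_2Z_2=\mathrm{GL}_2(3)$. Hence both contain $\mathrm{SL}_2(3)$.

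One of $Y_1,Z_1$, say $Y_1$, has order divisible by 3. By (i) it does not lie in $\mathrm S_3$, so $Y_1\ge\mathrm A_4$. Since $Y/(Y\cap E)$ has no section $\mathrm A_4$, (iii) gives $E\le O^{3'}(Y)$. Hence 32 divides $|O^{3'}(Z)|$. So $E\le O^{3'}(Z)$ and $Z_1\geq\mathrm A_4$.

Thus $O_3(Y)=O_3(Z)=1$, and there is an isomorphism $Y\to Z$, necessarily preserving $E$. So $Y$ and $Z$ induce groups of equal order on $Z(E)$, and likewise on $E/Z(E)$. As $YZ=\bar H$, both $Y/E$ and $Z/E$ are subdirect in $\mathrm S_3\times\mathrm S_3$. Such subgroups of equal order are conjugate, so $Y=Z=\bar H$.

Now $k$ is odd, and the same argument applied to $\bar H=\bar C\,\overline{C^g}$ gives $\bar C=\bar H$. Since $R$ has three chief factors, this contradicts Lemma 3.6(a).

This completes the proof of Theorem 2, and hence of Theorem 1. ∎
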